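\documentclass[a4paper,11pt]{amsart}
\usepackage{geometry,amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\rr}{\mathbb R}
\newcommand{\zz}{\mathbb Z}
\newcommand{\Aa}{\mathbb A}
\newcommand{\s}{\mathbb S}
\newcommand{\Eu}{\mathbb E}
\newcommand{\E}{\mathcal E}
\newcommand{\OO}{\Omega}
\newcommand{\DD}{\underline D}
\newcommand{\x}{\underline x}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{A sharp Dunkl criterion for sliceness over alternative $*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the Casimir operator of a Dunkl-Dirac operator characterizes slice functions on an $(n+1)$-dimensional hypercomplex subspace of a real alternative *-algebra. For every finite reflection group and every real multiplicity function $k$ with sum $(1-n)/2$, we give an explicit number $\mu(k)$ with the following property: the $C^m$ functions annihilated by the Casimir operator are exactly the $C^m$ slice functions if and only if $m\ge\mu(k)$. The same threshold governs slice-regularity on domains that do not meet the real axis. For the group $\zz_2^n$, $n\ge3$, and functions of class $C^1$, the condition is that no multiplicity is smaller than $-1/2$.
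\end{abstract}

\maketitle

\section{Introduction}

Dunkl operators \cite{Dunkl,Rosler} deform the partial derivatives of $\rr^n$ by difference terms, built from a finite reflection group $W$ and a multiplicity function $k$. The associated Dirac operator $\DD$ was introduced in \cite{CKR}. Together with the vector variable $\x$, it generates the superalgebra $\mathfrak{osp}(1|2)$ \cite{OSS}, whose Casimir operator is $S=\frac12([\x,\DD]-1)$ (see \cite{DGV}).

Slice analysis originated on the quaternions \cite{GeSt} and is now available on real alternative *-algebras \cite{AIM}. Binosi, De Bie and Lian \cite{BDL} found that the two theories meet when the multiplicities have sum $(1-n)/2$: in that case $S$ annihilates every slice function. Their Proposition 3.3 states the converse for real analytic Clifford-valued functions and non-singular $k$, with a proof by power series.

Binosi and Perotti \cite[\S3.2, \S3.3]{BP} passed to hypercomplex subspaces of alternative algebras, with $W=\zz_2^n$. They showed that $Sf=0$ characterizes slice polynomials. For functions of class $C^1$, their criterion involves two more operators $S'$ and $S''$, and it assumes that the multiplicities are non-positive and that at most one vanishes. The later paper \cite{Trees} uses the criterion in this form. To our knowledge, it was not known whether the additional equations or the sign condition are needed.

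The purpose of this work is to decide, for all $W$, $k$ and $m$, whether the single equation $Sf=0$ characterizes slice functions of class $C^m$. Let $R$ be the root system of $W$. We call a subspace $U\subseteq\rr^n$ \emph{parabolic} if it is spanned by roots, and \emph{proper} if $0\ne U\ne\rr^n$. We set
\[
\gamma_U=\tfrac12\dim U+\sum_{\alpha\in R_+\cap U}k_\alpha,\qquad
\mu_U=\begin{cases}
1-2\gamma_U&\text{if $U$ is not a $W$-invariant hyperplane,}\\
-2\gamma_U&\text{if $U$ is a $W$-invariant hyperplane, $n\ge3$,}\\
1&\text{if $U$ is a $W$-invariant hyperplane, $n=2$.}
\end{cases}
\]
Let $\mu(k)$ be the largest among $1$ and the numbers $\mu_U$, with $U$ proper and parabolic.

\begin{theorem}\label{teo:main}
Let $M$ be a hypercomplex subspace of $\Aa$ of dimension $n+1\ge3$, and let $\OO\subseteq M$ be non-empty, open and axially symmetric. Let $k$ be any real multiplicity function with $\sum_{\alpha\in R_+}k_\alpha=(1-n)/2$. For every integer $m\ge1$, the following conditions are equivalent:
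\begin{itemize}
\item[(i)] a function $f\in C^m(\OO,\Aa)$ is a slice function if and only if $Sf=0$;
\item[(ii)] $m\ge\mu(k)$.
\end{itemize}
\end{theorem}

Thus, for $C^\infty$ functions, the criterion holds for all groups and all multiplicities with the given sum, including the singular ones. For $W=\zz_2^n$, $n\ge3$, and $C^1$ functions, it holds exactly when $k_i\ge-1/2$ for all $i$ (Corollary \ref{cor:Z2}). This range allows positive and vanishing multiplicities. It also contains both choices recommended in \cite{BP,Trees} for the Dunkl-regular function spaces, so that $S'$ and $S''$ can be removed from the definition of those spaces (Corollary \ref{cor:spaces}). When some $k_i<-1/2$, we exhibit $C^1$ solutions of $Sf=0$ that are not slice functions. We also extend the three-operator criterion of \cite{BP} to every reflection group and all non-positive multiplicities (Theorem \ref{teo:three}).

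The main difficulty is that the Dunkl weight need not be locally integrable, and its analytic continuation may have a pole at $k$. The use of this continuation as a distribution, and the idea of excluding poles by testing on polynomials, come from Etingof \cite[\S3.2]{Etingof}. We add a Green formula which holds down to the critical degree of smoothness. For the necessity of (ii) we adapt Simon's method \cite{Simon} of deducing Schauder estimates from a Liouville theorem.

The paper is organized as follows. Section \ref{sec:pre} fixes the notation and describes $S$ on polynomials. Section \ref{sec:green} contains the Green formula. Theorem \ref{teo:main} is proved in Section \ref{sec:slice}. Section \ref{sec:app} treats examples, slice-regularity and the auxiliary operators.

\section{Preliminaries}\label{sec:pre}

\subsection{Hypercomplex subspaces and slice functions}

Let $\Aa$ be a finite-dimensional real alternative *-algebra with unity. Let $M$ be a hypercomplex subspace with hypercomplex basis $(1,v_1,\ldots,v_n)$, $n\ge2$ (see \cite[\S3]{CR} and \cite[\S2.1]{BP}). We only use the identities
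\[
v_i(v_ja)+v_j(v_ia)=-2\delta_{ij}a,\qquad a\in\Aa.
\]
All products are understood as compositions of left multiplications. The left multiplications by $v_1,\ldots,v_n$ generate a finite group. By averaging, we fix a scalar product $(\ ,\ )$ on $\Aa$ for which they are orthogonal, hence skew-symmetric.

Let $V\simeq\rr^n$ be the Euclidean space with orthonormal basis $v_1,\ldots,v_n$, scalar product $\la\ ,\ \ra$ and unit sphere $\s$. We write points of $M$ as $x_0+\x$, with $\x=r\omega$, $r\ge0$, $\omega\in\s$. Points of $V$ are also denoted by $x$. Let $\partial=\sum_{i=1}^nv_i\partial_{x_i}$ and $\Eu=\sum_{i=1}^nx_i\partial_{x_i}$. Functions take values in $\Aa$ unless otherwise stated.

A set $\OO\subseteq M$ is \emph{axially symmetric} if it is a union of sets $x_0+r\s$. A function on $\OO$ is a \emph{slice function} if on each of these sets it has the form $F_\emptyset+\omega F_1$, with $F_\emptyset,F_1\in\Aa$ independent of $\omega$. It is \emph{slice-regular} if the stem function $F_\emptyset+\imath F_1$ is holomorphic \cite{AIM}. A $C^1$ slice function is slice-regular if and only if $\overline\vartheta f=0$ on $\OO\setminus\rr$, where $\overline\vartheta=\partial_{x_0}-\x^{-1}\Eu$ \cite[Theorem 2.2]{Glob}.

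\subsection{Dunkl-Dirac operators}

Let $R\subset V$ be a reduced root system, not necessarily spanning $V$, with $|\alpha|^2=2$ for all roots. Let $R_+$ be a positive subsystem, $s_\alpha$ the reflections, $W$ the group they generate and $k:R\to\rr$ a $W$-invariant function. Set
\[
\rho_\alpha f=\frac{f-f\circ s_\alpha}{\la\alpha,x\ra},\qquad
\DD=\partial+\sum_{\alpha\in R_+}k_\alpha\,\alpha\rho_\alpha,\qquad
\gamma=\frac n2+\sum_{\alpha\in R_+}k_\alpha .
\]
The hypothesis of Theorem \ref{teo:main} reads $\gamma=1/2$. Near the mirror of $\alpha$ we have $\rho_\alpha f(x)=\int_0^1\partial_\alpha f(x-\tau\la\alpha,x\ra\alpha)\,d\tau$, so $\DD$ maps $C^m$ continuously to $C^{m-1}$. For a scalar function $\psi$,
\begin{equation}\label{eq:product}
\DD(\psi f)=\psi\DD f+(\partial\psi)f+\sum_{\alpha\in R_+}k_\alpha(\rho_\alpha\psi)\,\alpha\,(f\circ s_\alpha).
\end{equation}
The standard relations $\{\x,\DD\}=-2(\Eu+\gamma)$ and $\DD^2=-\Delta_k$, where $\Delta_k$ is the Dunkl Laplacian \cite{OSS}, hold in every Clifford module, hence in $\Aa$. The first one gives
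\begin{equation}\label{eq:S}
S=\x\DD+\Eu+\gamma-\tfrac12
=\sum_{i<j}v_iv_j(x_i\partial_{x_j}-x_j\partial_{x_i})+\x\sum_{\alpha\in R_+}k_\alpha\,\alpha\rho_\alpha+\gamma-\tfrac12
\end{equation}
and $S\x=-\x S$. By \eqref{eq:S}, $S$ acts separately on each sphere $x_0+r\s$, and in the same way as on $\s$. We identify a function $p$ on $\s$ with its extension of degree $0$ to $V\setminus\{0\}$. Then
\begin{equation}\label{eq:polar}
\DD p=-r^{-1}\omega\,(S-\gamma+\tfrac12)p.
\end{equation}

For a parabolic subspace $U$, let $\DD_U=\partial+\sum_{\alpha\in R_+\cap U}k_\alpha\alpha\rho_\alpha$. This operator commutes with the translations along $U^\perp$. Note that $U$ is $W$-invariant if and only if every root lies in $U$ or in $U^\perp$.

\subsection{The Casimir operator on polynomials}

Let $\E$ be the space of restrictions to $\s$ of polynomials, and let
\[
\E_N=\{P+\omega Q\;|\;\deg P\le N,\ \deg Q\le N\}\subset\E,\qquad \E_{-1}=0 .
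\]
Thus $\E_0=\Aa+\omega\Aa$ consists of the slice functions on $\s$.

We shall replace $k$ by $k+t$, $t\in\mathbb C$, complexifying $\Aa$ and extending $(\ ,\ )$ bilinearly. The resulting objects are denoted by $\DD_t$, $S_t$, $\gamma(t)$, $\gamma_U(t)$. Let $\lambda_j(t)=j+\gamma(t)-\frac12$. The next lemma is a form of the Fischer decomposition \cite{OSS}, valid for all multiplicities.

\begin{lemma}\label{lem:spectral}
Fix an integer $N_0\ge\max(0,1-2\gamma)$. For $t$ near $0$, the identity of $\E$ is a locally finite sum of projections
\[
1=\Pi_t+\sum_{j>N_0}(\Pi^+_{j,t}+\Pi^-_{j,t}),\quad\text{with}\quad \Pi_t\E\subseteq\E_{N_0},\quad S_t\Pi^\pm_{j,t}=\pm\lambda_j(t)\Pi^\pm_{j,t}.
\]
On each $\E_N$, these projections are polynomials in $S_t$ with coefficients holomorphic in $t$. Moreover, $S_t^2-\lambda_j(t)^2$ maps $\E_j$ to $\E_{j-1}$ for all $j\ge0$.
\end{lemma}

\begin{proof}
If $P$ is a homogeneous polynomial of degree $j$, then on $\s$
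\[
S_tP=\lambda_j(t)P+\omega\DD_tP,\qquad S_t(\omega P)=-\lambda_j(t)\omega P+\DD_tP .
\]
This proves the last statement. Hence $\prod_{j\le N}(S_t^2-\lambda_j(t)^2)=0$ on $\E_N$. If $j>N_0$ and $i\ge0$, the real part of $\lambda_i(t)+\lambda_j(t)$ is at least $1-2|t||R_+|$. So, for small $t$, the numbers $\pm\lambda_j(t)$ with $j>N_0$ are simple roots of this annihilating polynomial. We take the corresponding spectral projections, and let $\Pi_t$ be the complementary one. The operator $\prod_{N_0<j\le N}(S_t^2-\lambda_j(t)^2)$ is invertible on $\Pi_t\E_N$ and maps $\E_N$ to $\E_{N_0}$. Therefore $\Pi_t\E_N\subseteq\E_{N_0}$.
\end{proof}

If $\gamma=1/2$, we can take $N_0=0$. In that case $S\E_0=0$ and $\E=\E_0+S\E$.

\section{The Dunkl weight and a Green formula}\label{sec:green}

In this section $\gamma$ is an arbitrary real number.

\subsection{Continuation of the weight}

Let $w_t=\prod_{\alpha\in R_+}|\la\alpha,x\ra|^{2k_\alpha+2t}$. For a parabolic subspace $U$, let $w^U_t$ be the analogous product over $R_+\cap U$, regarded as a function on $U$.

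Given $x^*\in V\setminus\{0\}$, let $U=U(x^*)\ne V$ be the span of the roots orthogonal to $x^*$. Write $x=(y,z)\in U\oplus U^\perp$. A \emph{box} at $x^*$ is a set $B=\{|y|<\ep_0,\ |z-x^*|<\ep_0\}$ whose closure avoids $0$ and the mirrors of the roots outside $U$. On a box,
\begin{equation}\label{eq:local}
w_t=w^U_t(y)\,a_t(y,z),
\end{equation}
where $a_t$ is smooth, and entire in $t$. Moreover, $Z=\DD-\DD_U$ is bounded from $C^m_c(B)$ to $C^m_c(V\setminus\{0\})$.

\begin{lemma}\label{lem:weight}
Let $U\ne0$ be parabolic and let $P$ be a scalar homogeneous polynomial of degree $\nu$ on $U$. Assume that $m+\nu+2\gamma_U>0$, and that $m+2\gamma_{U'}>0$ for every parabolic $U'$ with $0\ne U'\subsetneq U$. Then $Pw^U_t$ extends from $\operatorname{Re}t\gg0$ to a half-plane $\operatorname{Re}t>-\delta$, $\delta>0$, as a meromorphic family of distributions of order at most $m$ on $U$.
\end{lemma}

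\begin{proof}
We use the classical scaling argument, with induction on $\dim U$. On $U\setminus\{0\}$ the statement follows from \eqref{eq:local}, applied inside $U$, and the inductive hypothesis. Let $\chi$ be a cutoff function equal to $1$ near $0$, and $\psi(y)=\chi(y)-\chi(2y)$. For $\operatorname{Re}t\gg0$,
\[
\la Pw^U_t,\chi\phi\ra=\sum_{j\ge0}2^{-j(\nu+2\gamma_U(t))}\la Pw^U_t,\psi\,\phi(2^{-j}\cdot)\ra .
\]
If $\phi$ is a monomial, the series is geometric and its sum is meromorphic. If the Taylor polynomial of $\phi$ of degree $m-1$ at $0$ vanishes, then $\|\psi\,\phi(2^{-j}\cdot)\|_{C^m}\le C2^{-jm}\|\phi\|_{C^m}$. In that case the series converges for $m+\nu+2\operatorname{Re}\gamma_U(t)>0$.
\end{proof}

Taking $m$ large, we see that $w_t$ is always a meromorphic family of distributions on $V\setminus\{0\}$. For $p\in C^\infty(\s)$, set $\la pw_t,\phi\ra=\la w_t,(p,\phi)\ra$. By homogeneity $pw_t$ is also a distribution on $\s$, and the two meanings are related by
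\begin{equation}\label{eq:radial}
\la pw_t,\phi\ra=\int_0^\infty r^{2\gamma(t)-1}\la pw_t,\phi(r\cdot)\ra_\s\,dr .
\end{equation}
We omit the subscript $\s$ from now on.

For non-negative multiplicities, the Dunkl operators are skew-symmetric with respect to the weight (see \cite[\S2]{Rosler}). Since the $v_i$ are skew-symmetric too, $\DD_t$ and $S_t$ are symmetric for large real $t$. By analytic continuation,
\begin{equation}\label{eq:sym}
\la pw_t,\DD_t\phi\ra=\la(\DD_tp)w_t,\phi\ra,\qquad \la pw_t,S_tg\ra=\la(S_tp)w_t,g\ra
\end{equation}
for $\phi\in C_c^\infty(V\setminus\{0\})$ and $g\in C^\infty(\s)$.

\subsection{Admissible families}

\begin{definition}
A family $p=(p_t)$ in some $\E_N\otimes\mathbb C$, holomorphic near $t=0$, is \emph{admissible} if $p_tw_t$ has no pole at $t=0$. We denote the value of $p_tw_t$ at $t=0$ by $[p]$.
\end{definition}

By \eqref{eq:sym}, if $p$ is admissible then so is $Sp:=(S_tp_t)$.

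Fix an integer $L\ge0$ with $L+k_\alpha>0$ for all $\alpha$, and set $\Theta=\prod_{\alpha\in R_+}\la\alpha,x\ra^{2L}$. Then $\Theta w_t=w_{t+L}$ is a continuous function, holomorphic in $t$ near $0$. With $N_0$ as in Lemma \ref{lem:spectral}, let
\[
\mathcal T=\Big\{q\in\Theta\E\;\Big|\;\int_\s(q,g)w_0=0\text{ for all }g\in\E_{N_0}\Big\}.
\]

\begin{lemma}\label{lem:test}
{\rm(a)} If $q\in\mathcal T$, then the families $q^\pm_j=(\Pi^\pm_{j,t}q)$, $j>N_0$, are admissible and $\sum_{j,\pm}[q_j^\pm]=qw_0$.

{\rm(b)} If $f\in C^0(\s)$ and $\int_\s(q,f)w_0=0$ for all $q\in\mathcal T$, then $f\in\E_{N_0}$.
\end{lemma}

\begin{proof}
Let $\Pi$ be any of the projections in Lemma \ref{lem:spectral} and let $g\in\E$. By \eqref{eq:sym},
\[
\la(\Pi q)w_t,g\ra=\int_\s(q,\Pi g)w_t ,
\]
which is holomorphic at $t=0$. So the polar coefficients of $(\Pi q)w_t$ vanish on $\E$. They are zero because $\E$ is dense in $C^\infty(\s)$. For $\Pi=\Pi_t$, the right-hand side vanishes at $t=0$, since $\Pi_0g\in\E_{N_0}$. This proves (a).

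For (b), work in $L^2(\s,\Theta w_0)$, where $\E$ is dense. After subtracting from $f$ its orthogonal projection on $\E_{N_0}$, we obtain a function orthogonal to all of $\E$.
\end{proof}

\subsection{The Green formula}

\begin{proposition}\label{pro:green}
Let $m\ge1$ and let $p$ be admissible. Assume that every proper parabolic subspace $U$ satisfies one of the following conditions:
\begin{itemize}
\item[(A)] $m\ge1-2\gamma_U$;
\item[(B)] $U$ is a hyperplane, $m\ge-2\gamma_U$, and $p_t=0$ on $U^\perp\cap\s$ for all $t$.
\end{itemize}
Then $[p]$ has order at most $m$. Suppose that $[Sp]$ also has order at most $m$, and let $f\in C^m(V\setminus\{0\})$ satisfy $\DD f=0$. Then the continuous functions
\[
a(r)=\la[p],\omega f(r\omega)\ra,\qquad b(r)=\la[Sp],\omega f(r\omega)\ra
\]
satisfy $ra'+(\gamma-\frac12)a+b=0$ on $(0,\infty)$.
\end{proposition}

\begin{proof}
Regard $u=[p]$ as a distribution on $V\setminus\{0\}$ by means of \eqref{eq:radial}.

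\emph{Step 1: a scaling estimate.} Let $B$ be a box at $x^*$ and $U=U(x^*)$. If $U=0$, then $u$ is smooth on $B$. Assume $U\neq0$, and write $\phi^\ep(y,z)=\phi(\ep y,z)$. We claim that
\begin{equation}\label{eq:scale}
|\la u,\phi\ra|\le C\ep^{1-m}\|\phi^\ep\|_{C^m}\quad\text{if }\operatorname{supp}\phi\subset B\cap\{|y|\le\ep\},\ 0<\ep\le\ep_0 .
\end{equation}
For smooth $\phi$, \eqref{eq:local} gives
\[
\ep^{-2\gamma_U(t)}\la p_tw_t,\phi\ra=\int_{U^\perp}\big\la w^U_t,\big((a_tp_t)(\ep y,z),\phi^\ep(y,z)\big)\big\ra\,dz .
\]
Let $\nu=0$ in case (A) and $\nu=1$ in case (B). In case (B) we can write $p_t=\sum_iy_ip_{t,i}$ on $B$, with $p_{t,i}$ smooth. Every parabolic $U'$ with $0\ne U'\subsetneq U$ satisfies (A). So Lemma \ref{lem:weight} applies, with $P=1$ or $P=y_i$, and bounds the right-hand side by $C\ep^\nu\|\phi^\ep\|_{C^m}$ on a small circle $|t|=t_1$. The left-hand side is holomorphic inside this circle, so the bound also holds at $t=0$. Since $2\gamma_U+\nu\ge1-m$, we obtain \eqref{eq:scale}. In particular $u$ has order at most $m$, and \eqref{eq:scale} extends to $\phi$ of class $C^m$.

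\emph{Step 2: integration by parts.} Let $u'=-r^{-1}\omega\big([Sp]-(\gamma-\frac12)[p]\big)$, which has order at most $m$. Define
\[
\mathcal G=\{\phi\in C^m_c(V\setminus\{0\})\;|\;\DD\phi\in C^m\},\qquad \Lambda(\phi)=\la u,\DD\phi\ra-\la u',\phi\ra\quad(\phi\in\mathcal G).
\]
By \eqref{eq:polar} and \eqref{eq:sym}, $\Lambda$ vanishes on smooth functions. We show that it vanishes on $\mathcal G$.

By \eqref{eq:product}, $\mathcal G$ is stable under multiplication by smooth scalar functions. So we may assume that $\phi$ is supported in a box $B$ at a point $x^*$, and we argue by induction on the dimension of $U=U(x^*)$. Since $Z$ is bounded, $\DD_U\phi\in C^m$, and $\Lambda(\phi)$ is continuous with respect to the $C^m$ norms of $\phi$ and $\DD_U\phi$.

Mollification in $z$ commutes with $\DD_U$. We can therefore assume that all $z$-derivatives of $\phi$ and $\DD_U\phi$ are of class $C^m$. If $U=0$, then $\phi$ is smooth and we are done. Otherwise, the Taylor polynomial of $\phi$ of degree $m$ in $y$, at $y=0$, has coefficients smooth in $z$. We subtract it, multiplied by a cutoff in $y$. Then $\phi$ and its $z$-derivatives have vanishing $m$-jet on $\{y=0\}$. Consequently $\DD_U\phi$ and its $z$-derivatives have vanishing $(m-1)$-jet there. On $\{|y|\le1\}$ this gives
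\[
\|\phi^\ep\|_{C^m}=o(\ep^m),\qquad\|(\DD_U\phi)^\ep\|_{C^m}=O(\ep^m).
\]

Let $\chi_\ep=\chi(|y|/\ep)$, where $\chi=1$ near $0$ and $\chi=0$ on $[1,\infty)$. Every $x\in B$ with $y\ne0$ has $U(x)\subsetneq U$. Hence $\Lambda(\phi)=\Lambda(\chi_\ep\phi)$, by the inductive hypothesis. Since $\DD_U(\chi_\ep\phi)=\chi_\ep\DD_U\phi+(\partial\chi_\ep)\phi$, we have
\[
\|(\DD_U(\chi_\ep\phi))^\ep\|_{C^m}=o(\ep^{m-1}).
\]
By \eqref{eq:scale}, $\la u,\DD_U(\chi_\ep\phi)\ra\to0$. Moreover $\chi_\ep\phi\to0$ in $C^m$, so $\la u,Z(\chi_\ep\phi)\ra$ and $\la u',\chi_\ep\phi\ra$ tend to $0$ as well. Thus $\Lambda(\phi)=0$.

\emph{Step 3.} For $\eta\in C_c^\infty(0,\infty)$ we have $\DD(\eta(r)f)=\eta'(r)\omega f$, so $\eta(r)f\in\mathcal G$. By \eqref{eq:radial}, the equality $\Lambda(\eta f)=0$ reads
\[
\int_0^\infty\eta'r^{2\gamma-1}a\,dr=\int_0^\infty\eta\,r^{2\gamma-2}\big(b-(\gamma-\tfrac12)a\big)\,dr .
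\]
This is the stated differential equation.
\end{proof}

\section{The Casimir operator and sliceness}\label{sec:slice}

From now on $\gamma=1/2$.

\subsection{Sufficiency of the condition $m\ge\mu(k)$}

\begin{proposition}\label{pro:suff}
If $m\ge\mu(k)$, $f\in C^m(\s)$ and $Sf=0$, then $f\in\E_0$.
\end{proposition}

\begin{proof}
Take $N_0=0$. Given $q\in\mathcal T$, set $p_t=\sum_{j,\pm}\pm\lambda_j(t)^{-1}\Pi^\pm_{j,t}q$. By Lemma \ref{lem:test}(a), $p$ is admissible and $[Sp]=qw_0$.

Suppose first that (A) holds for every proper parabolic subspace. By \eqref{eq:polar}, $\DD f=0$. In Proposition \ref{pro:green} the function $a$ is constant, so
\[
0=b=\int_\s(q,\omega f)w_0 .
\]
Lemma \ref{lem:test}(b) gives $\omega f\in\E_0$, whence $f\in\E_0$.

Suppose now that (A) fails for some $U$. Then $U=e^\perp$, $e\in\s$, is an invariant hyperplane with $-2\gamma_U>m-1\ge0$. Since $\gamma=1/2$, the vector $\sqrt2e$ is a root, with multiplicity $k_e=-\gamma_U>0$. For $c_+,c_-\in\Aa$, the function
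\begin{equation}\label{eq:interp}
\tfrac12(1-\omega e)c_++\tfrac12(1+\omega e)c_-\in\E_0
\end{equation}
takes the values $c_\pm$ at $\pm e$.

\emph{The case $n\ge3$.} No other subspace violates (A). Indeed, let $U'=e'^\perp$ be a second one. Then $e\perp e'$, and $U\cap U'$ is a proper parabolic subspace with $\mu_{U\cap U'}=2+2k_e+2k_{e'}>2m$. This contradicts $m\ge\mu(k)$.

We modify $p$ so that (B) holds for $U$. Write $x=y+ze$, so that $w_t=w^U_t(y)|\sqrt2z|^{2k_e+2t}$. Let $\psi\in C_c^\infty(U)$, and let $\eta\ge0$ be a non-zero bump function supported near $z=\pm1$. As $\ep\to0$,
\[
\ep^{-2\gamma_U(t)}\la p_tw_t,\psi(y/\ep)\eta(z)\ra\longrightarrow\la p_t(\pm e)w^U_t,\psi\ra\int\eta(z)|\sqrt2z|^{2k_e+2t}dz,
\]
uniformly on a small circle $|t|=t_1$. The left-hand side is holomorphic inside the circle, and the last integral is non-zero at $t=0$. Hence $p_t(\pm e)w^U_t$ has no pole at $t=0$. Since $k_e>0$, neither has $p_t(\pm e)w_t$.

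Let $\kappa_t$ be the function \eqref{eq:interp} with $c_\pm=p_t(\pm e)$. Its components in $\Aa$ and $\omega\Aa$ are admissible, and $S_t$ acts on them as multiplication by $\pm t|R_+|$. So $[S\kappa]=0$. The family $p-\kappa$ satisfies (B) for $U$, and $[S(p-\kappa)]=qw_0$. We conclude as before.

\emph{The case $n=2$.} Here $W=\zz_2^2$, and we may take $e=v_2$, so that $k_2>0$. Let $r_1,r_2$ be the two reflections and $\omega=v_1\cos\varphi+v_2\sin\varphi$. Formula \eqref{eq:S} becomes
\[
S=v_1v_2\big(\partial_\varphi-k_1\tan\varphi\,(1-r_1)+k_2\cot\varphi\,(1-r_2)\big)-k_1(1-r_1)-k_2(1-r_2).
\]
Subtracting an element of $\E_0$, we assume that $f(\pm v_1)=0$. Let $G(\varphi)$ be the maximum of $|f|$ on the orbit of $\omega$, and $f_\pm=\frac12(1\pm r_2)f$. The odd and even parts of $Sf=0$ in $\varphi$ give
\[
\partial_\varphi f_+=O(G),\qquad\partial_\varphi\big(f_-\sin^{2k_2}\varphi\big)=O(G)\sin^{2k_2}\varphi,
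\]
locally uniformly on $[0,\pi/2)$. The same estimates hold for $r_1f$. Since $k_2>0$, integration yields $G(\varphi)\le C\int_0^\varphi G$ on each compact subinterval of $[0,\pi/2)$. By Gronwall's inequality $f=0$.
\end{proof}

\subsection{Explicit non-slice solutions}

\begin{proposition}\label{pro:explicit}
Assume that $\mu_U>m\ge1$ for a $W$-invariant proper parabolic subspace $U$. Then $Sf=0$ has a solution $f\in C^m(\s)\setminus\E_0$.
\end{proposition}

\begin{proof}
Write $x=(y,z)\in U\oplus U^\perp$. We choose scalar polynomials $P(y)$ and $Q(z)$ in the kernel of $\Delta_k$.
\begin{itemize}
\item If $\dim U^\perp\ge2$, let $P=1$ and let $Q$ be a non-zero quadratic form with $\Delta_kQ=0$. This is a single linear condition on $Q$.
\item If $\dim U^\perp=1$, then $\dim U\ge2$ because $\mu_U>1$. Let $P$ and $Q$ be non-zero linear forms.
\end{itemize}
Set $a=\gamma_U+\deg P$ and $b=\frac12-\gamma_U+\deg Q$. Then $a+b=5/2$ and $b>1$. With $A=|y|^2$, $B=|z|^2$ and $N=A+\tau B$, define
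\[
g=\int_0^1\tau^{b-2}N^{-1/2}d\tau,\qquad h=PQ\,g .
\]
The function $h$ is even and homogeneous of degree $1$.

The function $P(y)N^{-1/2}$ is homogeneous of degree $\deg P-1$ in $(y,\sqrt\tau z)$, and $N\ge\tau|x|^2$. So its derivatives of order at most $m+1$ are $O(\tau^{(\deg P-m-2)/2})$, locally uniformly on $V\setminus\{0\}$. In both cases
\[
b-2+\tfrac12(\deg P-m-2)=-1+\tfrac12(\mu_U-m)>-1 .
\]
Therefore $h\in C^{m+1}(V\setminus\{0\})$.

The Dunkl Laplacian is the sum of those of $U$ and $U^\perp$. For $y\ne0$, the usual radial formula in each factor gives $\Delta_kh=4PQ\,\mathcal Lg$, where
\[
\mathcal L=A\partial_A^2+a\partial_A+B\partial_B^2+b\partial_B .
\]
Using $a+b=5/2$, one checks that
\[
2\tau^{b-2}\mathcal LN^{-1/2}=\partial_\tau\big(\tau^{b-1}(1-\tau)N^{-3/2}\big).
\]
Hence $\Delta_kh=0$ for $y\ne0$, and by continuity on $V\setminus\{0\}$. The function $f=\DD h$ is of class $C^m$, odd and homogeneous of degree $0$, and $\DD f=0$. By \eqref{eq:polar}, $Sf=0$.

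An odd element of $\E_0$ has the form $\omega c$, so it vanishes everywhere or nowhere. For $y\ne0$ we have $f=g\,\DD(PQ)+PQ\,\partial g\in V$. In the first case, $f=0$ on $\{z=0\}$, while the component $Q\nabla_yg$ of $f$ in $U$ is not identically zero. In the second case, $f=(1-2\gamma_U)\,gP\,\nabla Q$ on $\{z=0\}$, and this vanishes at some but not all points of $U\cap\s$. Thus $f\notin\E_0$.
\end{proof}

\subsection{H\"older estimates}

For subspaces that are not invariant we cannot separate variables. We shall correct local singular solutions instead. In this subsection we fix an integer $l\ge1$ and $\theta\in(0,1)$ such that
\begin{equation}\label{eq:ltheta}
l\ge1-2\gamma_U\quad\text{and}\quad\theta+2\gamma_U\notin\zz\quad\text{for every proper parabolic }U .
\end{equation}
We denote the H\"older seminorm by $[\ ]_\theta$.

\begin{lemma}\label{lem:liouville}
Let $U\ne V$ be parabolic. If $F\in C^l(V)$ satisfies $[\nabla^lF]_\theta<\infty$ and $\DD_UF=0$, then $\nabla^lF$ is constant.
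\end{lemma}

\begin{proof}
We apply Section \ref{sec:green}, with $m=l$, to the root system $R\cap U$ in $V$. Its constant is $\gamma'=\gamma_U+\frac12\dim U^\perp$, and all its proper parabolic subspaces satisfy (A). In this proof $S$ and $w_0$ refer to that root system.

Choose $N_0\ge\max(l+1,1-2\gamma')$ and $q\in\mathcal T$. For $p=q_j^\pm$, Proposition \ref{pro:green} applies with $b=\pm\lambda_j(0)a$. It gives $a(r)=cr^\sigma$, where $\sigma=1-2\gamma'-j<0$ or $\sigma=j>l+1$. On the other hand
\[
|a(r)|\le C\|F(r\cdot)\|_{C^l(\s)}\le C(1+r)^{l+1}.
\]
Hence $c=0$. By Lemma \ref{lem:test}, $F(r\cdot)\in\E_{N_0}$ for all $r>0$.

By \eqref{eq:S}, the curve $F(r\cdot)$ solves the finite-dimensional system $r\partial_rF=(S-\gamma'+\frac12)F$. By Lemma \ref{lem:spectral}, the eigenvalues of this system lie in $\Sigma=\zz\cup(\zz-2\gamma_U)$. Thus $F$ is a finite sum of terms $r^\sigma(\log r)^ig(\omega)$, with $\sigma\in\Sigma$ and $g$ smooth. The same is then true of $\nabla^lF-\nabla^lF(0)$. This function is $O(r^\theta)$ both at $0$ and at infinity. Since $\theta\notin\Sigma$, it vanishes.
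\end{proof}

\begin{lemma}\label{lem:schauder}
There is a constant $C$ such that, for all $p\in C^\infty(\s)$,
\[
\|p\|_{C^{l,\theta}}\le C\big(\|Sp\|_{C^{l-1,\theta}}+\|p\|_{C^l}\big).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:polar} and a radial cutoff, it suffices to prove
\[
[\nabla^l\phi]_\theta\le C\big([\nabla^{l-1}\DD\phi]_\theta+\|\phi\|_{C^l}\big)
\]
for smooth $\phi$ supported in $\{1/2\le|x|\le2\}$. If this fails, there are such functions $\phi_j$ with $[\nabla^l\phi_j]_\theta=1$ and $[\nabla^{l-1}\DD\phi_j]_\theta+\|\phi_j\|_{C^l}\to0$. Choose points $a_j,b_j$ with
\[
|\nabla^l\phi_j(a_j)-\nabla^l\phi_j(b_j)|\ge\tfrac12\ep_j^\theta,\qquad\ep_j=|a_j-b_j|>0 .
\]
Then $\ep_j\to0$, and we may assume $|a_j|\ge1/2$.

Along a subsequence, for each root $\alpha$ the ratio $|\la\alpha,a_j\ra|/\ep_j$ is bounded or tends to infinity. Let $U$ be the span of the roots for which it is bounded, and let $c_j$ be the projection of $a_j$ on $U^\perp$. Then $|a_j-c_j|=O(\ep_j)$, so $U\ne V$. Let $P_j$ be the Taylor polynomial of degree $l$ of $\phi_j$ at $c_j$, and set
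\[
\psi_j=\phi_j-P_j,\qquad F_j(x)=\ep_j^{-l-\theta}\psi_j(c_j+\ep_jx).
\]
The $F_j$ have vanishing $l$-jet at $0$ and $[\nabla^lF_j]_\theta=1$. A subsequence converges in $C^l_{\rm loc}$ to a function $F$ with vanishing $l$-jet at $0$, such that $[\nabla^lF]_\theta\le1$ and $\nabla^lF$ is not constant.

We claim that $\DD_UF=0$. We have
\[
\DD_U\psi_j=\DD\phi_j-\DD P_j-\sum_{\alpha\in R_+\setminus U}k_\alpha\,\alpha\rho_\alpha\psi_j,
\]
and $\nabla^{l-1}\DD P_j$ is constant. For a root $\alpha\notin U$, let $\delta_j=|\la\alpha,c_j\ra|$, so that $\delta_j/\ep_j\to\infty$. If $|x-c_j|\le\delta_j/4$, then $|\la\alpha,x\ra|\ge\delta_j/2$, and $|\nabla^i\psi_j|\le C\delta_j^{l+\theta-i}$ at $x$ and at $s_\alpha x$ for $i\le l$. Hence $|\nabla^l\rho_\alpha\psi_j(x)|\le C\delta_j^{\theta-1}$.

Since $\ep_j\delta_j^{\theta-1}=o(\ep_j^\theta)$, the oscillation of $\nabla^{l-1}\DD_U\psi_j$ on $\{|x-c_j|\le K\ep_j\}$ is $o(\ep_j^\theta)$ for each fixed $K$. The operator $\DD_U$ is homogeneous and commutes with the translation by $c_j$. It follows that $\nabla^{l-1}\DD_UF$ is constant. So $\DD_UF$ is a polynomial of degree at most $l-1$ which is $o(|x|^{l-1})$ at $0$. This proves the claim, which contradicts Lemma \ref{lem:liouville}.
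\end{proof}

\begin{corollary}\label{cor:solve}
If $\theta<\theta'<1$, then $C^{l-1,\theta'}(\s)\subseteq\E_0+S(C^{l,\theta}(\s))$.
\end{corollary}

\begin{proof}
We have $\|p\|_{C^{l,\theta}}\le C\|Sp\|_{C^{l-1,\theta}}$ for all $p\in\E$ orthogonal to $\E_0$ in $L^2(\s)$. Otherwise, there is a sequence of such functions with $\|p_j\|_{C^{l,\theta}}=1$ and $Sp_j\to0$. A subsequence converges in $C^l$ to a solution of $Sp=0$ orthogonal to $\E_0$. Since $l\ge\mu(k)$, Proposition \ref{pro:suff} gives $p=0$, and this contradicts Lemma \ref{lem:schauder}.

It follows that the closure $\overline{S\E}$ in $C^{l-1,\theta}$ is contained in $S(C^{l,\theta})$. The space $\E_0+\overline{S\E}$ is closed and contains $\E$. Therefore it contains $C^{l-1,\theta'}$.
\end{proof}

\subsection{Necessity of the condition $m\ge\mu(k)$}

\begin{proposition}\label{pro:nec}
If $1\le m<\mu(k)$, then $Sf=0$ has a solution $f\in C^m(\s)\setminus\E_0$.
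\end{proposition}

\begin{proof}
By Proposition \ref{pro:explicit}, we may assume that $\mu_{U'}\le m$ for all invariant proper parabolic $U'$. Then $d:=\mu(k)=1-2\gamma_U$ for some non-invariant $U$.

Let $l=\lceil d\,\rceil\ge m+1$. Then $l\ge1-2\gamma_{U'}$ for every proper parabolic $U'$. This needs checking only when $U'$ is an invariant hyperplane. If $n\ge3$, then $1-2\gamma_{U'}=\mu_{U'}+1\le m+1$. If $n=2$, no such $U'$ exists, since otherwise all root lines would be invariant. Choose $0<\theta<\theta'<d+1-l$ so that \eqref{eq:ltheta} holds.

On $U$ define $Y(y)=y|y|^{d-1}\log|y|$ if $d$ is an odd integer, and $Y(y)=y|y|^{d-1}$ otherwise. Then $Y$ is locally of class $C^{l-1,\theta'}$, but it is not of class $C^l$ on any line through $0$. From
\[
\DD_U\big(y\,\varphi(|y|)\big)=-2\gamma_U\varphi-|y|\varphi'
\]
we see that $\DD_UY$ is a polynomial. So is $\Eu Y-dY$.

Take $e\in\s$ with $U(e)=U$. Let $\psi$ be a scalar cutoff supported in a box at $e$ and equal to $1$ near $e$. For $c\in\Aa$, consider $\psi Yc$ restricted to $\s$. It is of class $C^{l-1,\theta'}$, and it is not of class $C^l$ near $e$ unless $c=0$. By \eqref{eq:product} for $\DD_U$, by \eqref{eq:S}, and because $Z$ involves no differentiation, $S(\psi Yc)\in C^{l-1,\theta'}(\s)$.

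Since $U$ is not invariant, there is $g\in W$ with $gU\ne U$. We perform the construction at the four distinct points $\pm e$, $\pm ge$, using disjoint boxes. We obtain a space of dimension $4\dim\Aa$ which meets $C^l(\s)$ only in $0$ and is mapped by $S$ into $C^{l-1,\theta'}(\s)$. As $\dim\E_0=2\dim\Aa$, Corollary \ref{cor:solve} provides an element $f_0\ne0$ of this space and $f_1\in C^{l,\theta}(\s)$ with $Sf_0=Sf_1$. The function $f=f_0-f_1$ is of class $C^m$ and solves $Sf=0$. It is not of class $C^l$, so $f\notin\E_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:main}]
The operator $S$ acts separately on the spheres $x_0+r\s$ and $S\E_0=0$. So it annihilates every $C^1$ slice function on $\OO\setminus\rr$, and by continuity on $\OO$. If $m\ge\mu(k)$, the converse follows from Proposition \ref{pro:suff}, applied to each sphere.

If $m<\mu(k)$, take $f$ as in Proposition \ref{pro:nec}. Let $\eta(x_0,r)$ be a non-zero smooth scalar function with compact support in $\OO\setminus\rr$. Then $\eta(x_0,r)f(\omega)$ belongs to $C^m(\OO,\Aa)\cap\ker S$ and is not a slice function.
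\end{proof}

\section{Examples, slice-regularity and Dunkl-regular functions}\label{sec:app}

\subsection{Examples}

\begin{corollary}\label{cor:Z2}
Let $W=\zz_2^n$ and $\sum_ik_i=(1-n)/2$.
\begin{itemize}
\item[(i)] The equation $Sf=0$ characterizes $C^1$ slice functions if and only if $n=2$ or $k_i\ge-1/2$ for all $i$.
\item[(ii)] If all $k_i\le0$, then $\mu(k)=1+\sum_i\max(0,-1-2k_i)\le n-1$.
\end{itemize}
\end{corollary}

\begin{proof}
The parabolic subspaces are the spans of the sets $\{v_i\}_{i\in A}$, $A\subseteq\{1,\ldots,n\}$. All are invariant, and $1-2\gamma_U=1-\sum_{i\in A}(1+2k_i)$. For $n\ge3$, singletons do not give hyperplanes, and (i) follows. In (ii), the set $A=\{i\;|\;k_i<-1/2\}$ has at most $n-2$ elements. If it is non-empty, it realizes the maximum, whose value is at most $1-|A|+(n-1)$.
\end{proof}

\begin{example}
Let $M=\mathbb H$, $W=\zz_2^3$ and $k=(-1,0,0)$, so that $\mu(k)=2$. Up to a constant factor, Proposition \ref{pro:explicit} with $Q=x_2x_3$ gives
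\[
f=\partial\left(x_2x_3\,\frac{r+2|x_1|}{(r+|x_1|)^2}\right),\qquad r=(x_1^2+x_2^2+x_3^2)^{1/2}.
\]
This function is of class $C^1$ on $\mathbb H\setminus\rr$ and satisfies $Sf=0$, but it is not a slice function.
\end{example}

\begin{example}
Let $R$ be irreducible and span $V$, and let $k\le0$. This includes the constant multiplicity. The invariant quadratic form $\sum_{\alpha\in R_+}k_\alpha\la\alpha,\xi\ra^2$ equals $\frac{1-n}n|\xi|^2$. Taking its trace on $U$, we get $2\gamma_U\ge\frac1n\dim U$. Hence $\mu(k)=1$, and $Sf=0$ characterizes $C^1$ slice functions.
\end{example}

\subsection{Slice-regularity}

Let $D=\partial_{x_0}+\DD$ be the Dunkl-Cauchy-Riemann operator.

\begin{theorem}\label{teo:regular}
Under the hypotheses of Theorem \ref{teo:main}, consider the statement: a function $f\in C^m(\OO,\Aa)$ is slice-regular if and only if $Df=Sf=0$.
\begin{itemize}
\item[(i)] It is true if $m\ge\mu(k)$.
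\item[(ii)] It is false if $m<\mu(k)$ and $\OO\cap\rr=\emptyset$.
\item[(iii)] It is true for every $m\ge1$ if $\OO$ is connected and meets $\rr$.
\end{itemize}
\end{theorem}

\begin{proof}
By \eqref{eq:S}, $D-\overline\vartheta=\x^{-1}S$ on $\OO\setminus\rr$. So slice-regular functions satisfy $Df=Sf=0$, and a slice function satisfying these equations is slice-regular. Now (i) follows from Theorem \ref{teo:main}. The function $f(\omega)$ of Proposition \ref{pro:nec} satisfies $Df=Sf=0$ on $M\setminus\rr$, which proves (ii).

Part (iii) is a consequence of the known result \cite[Theorem 2.4]{Glob}, whose argument we recall. Fix $I,J\in\s$. If $\overline\vartheta f=0$, then
\[
f(x_0+\beta J)-\tfrac12(1-JI)f(x_0+\beta I)-\tfrac12(1+JI)f(x_0-\beta I)
\]
is annihilated by $\partial_{x_0}+J\partial_\beta$ on a connected planar domain and vanishes for $\beta=0$. So it vanishes identically, and $f$ is a slice function.
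\end{proof}

\subsection{The auxiliary operators}

Let $f^\circ_s(x)=\frac12\big(f(x_0+\x)+f(x_0-\x)\big)$. The operators of \cite{BP} are defined for any reflection group by
\[
\widetilde Sf=\sum_{\alpha\in R_+}k_\alpha(f-f\circ s_\alpha),\qquad S'f=\widetilde S(f^\circ_s),\qquad S''f=\widetilde S\big((\x f)^\circ_s\big).
\]

\begin{theorem}\label{teo:three}
Under the hypotheses of Theorem \ref{teo:main}, assume that $k\le0$. Then $f\in C^1(\OO,\Aa)$ is a slice function if and only if $Sf=S'f=S''f=0$. The last two equations are redundant if and only if $\mu(k)=1$.
\end{theorem}

\begin{proof}
If $f$ is a slice function, then $f^\circ_s$ and $(\x f)^\circ_s$ are constant on spheres, so the three equations hold. Conversely, let $g$ be one of these two functions, restricted to a sphere. The operator $S$ commutes with the substitution $\x\mapsto-\x$ and anticommutes with multiplication by $\x$. Hence $Sg=\widetilde Sg=0$. Summing $(\widetilde Sg,g)$ over an orbit, we obtain
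\[
\sum_{\alpha\in R_+}k_\alpha\sum_{\sigma\in W}|g(\sigma x)-g(s_\alpha\sigma x)|^2=0 .
\]
As $k\le0$, it follows that $k_\alpha\rho_\alpha g=0$ for all $\alpha$. By \eqref{eq:polar}, the extension of $g$ of degree $0$ satisfies $\partial g=0$. So it is harmonic on $V\setminus\{0\}$, and it is constant by the maximum principle. Therefore $f=f^\circ_s+\x^{-1}(\x f)^\circ_s$ is a slice function. The last statement follows from Theorem \ref{teo:main}.
\end{proof}

Finally, let $W=\zz_2^n$ and let $\mathcal P$ be a partition of $\{1,\ldots,n\}$. For $A\in\mathcal P$, denote by $S_A,S'_A,S''_A$ the above operators in the variables $x_i$, $i\in A$. Assume that the multiplicities are non-positive, with sum $(1-|A|)/2$ and at most one zero on each $A\in\mathcal P$. The space $\mathcal F_{\mathcal P}(\OO)$ of Dunkl-regular functions \cite[\S4.4]{BP} is the common kernel in $C^1(\OO,\Aa)$ of $D$ and all the operators $S_A,S'_A,S''_A$.

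\begin{corollary}\label{cor:spaces}
Let $\OO$ be invariant under the orthogonal transformations of each block of variables. If $k_i\ge-1/2$ for all $i$, then
\[
\mathcal F_{\mathcal P}(\OO)=\{f\in C^1(\OO,\Aa)\;|\;Df=0,\ S_Af=0\text{ for all }A\in\mathcal P\}.
\]
This applies to the choice $k_i=-\frac12+\frac1{2|A|}$, $i\in A$, of \cite{BP} and to the choice $k_i\in\{0,-\frac12\}$ of \cite{Trees}.
\end{corollary}

\begin{proof}
If $|A|=1$, the three operators vanish. If $|A|\ge2$, freeze the variables $x_i$ with $i\ge1$ and $i\notin A$. By Corollary \ref{cor:Z2}, $S_Af=0$ implies that $f$ is a slice function of the remaining variables. Hence $S'_Af=S''_Af=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDL} G.~Binosi, H.~De Bie, and P.~Lian. Dunkl approach to slice regular functions. \emph{Ann. Mat. Pura Appl. (4)}, 2025. arXiv:2407.06811.

\bibitem{BP} G.~Binosi and A.~Perotti. Dunkl regularity over alternative $*$-algebras. arXiv:2602.01907, 2026.

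\bibitem{CKR} P.~Cerejeiras, U.~K\"ahler, and G.~Ren. Clifford analysis for finite reflection groups. \emph{Complex Var. Elliptic Equ.}, 51:487--495, 2006.

\bibitem{DGV} H.~De Bie, V.~X. Genest, and L.~Vinet. The $\zz_2^n$ Dirac-Dunkl operator and a higher rank Bannai-Ito algebra. \emph{Adv. Math.}, 303:390--414, 2016.

\bibitem{Dunkl} C.~F. Dunkl. Differential-difference operators associated to reflection groups. \emph{Trans. Amer. Math. Soc.}, 311:167--183, 1989.

\bibitem{Etingof} P.~Etingof. Supports of irreducible spherical representations of rational Cherednik algebras of finite Coxeter groups. \emph{Adv. Math.}, 229:2042--2054, 2012. arXiv:0911.3208.

\bibitem{GeSt} G.~Gentili and D.~C. Struppa. A new theory of regular functions of a quaternionic variable. \emph{Adv. Math.}, 216:279--301, 2007.

\bibitem{AIM} R.~Ghiloni and A.~Perotti. Slice regular functions on real alternative algebras. \emph{Adv. Math.}, 226:1662--1691, 2011.

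\bibitem{Glob} R.~Ghiloni and A.~Perotti. Global differential equations for slice regular functions. \emph{Math. Nachr.}, 287:561--573, 2014.

\bibitem{OSS} B.~{\O}rsted, P.~Somberg, and V.~Sou\v cek. The Howe duality for the Dunkl version of the Dirac operator. \emph{Adv. Appl. Clifford Algebr.}, 19:403--415, 2009.

\bibitem{CR} A.~Perotti. Cauchy-Riemann operators and local slice analysis over real alternative algebras. \emph{J. Math. Anal. Appl.}, 516:126480, 2022.

\bibitem{Trees} A.~Perotti. Fueter trees for Dunkl-regular functions over alternative *-algebras. arXiv:2604.12876, 2026.

\bibitem{Rosler} M.~R\"osler. Dunkl operators: theory and applications. In \emph{Orthogonal polynomials and special functions}, Lecture Notes in Math. 1817, pages 93--135. Springer, 2003.

\bibitem{Simon} L.~Simon. Schauder estimates by scaling. \emph{Calc. Var. Partial Differential Equations}, 5:391--407, 1997.

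\end{thebibliography}

\end{document}
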